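\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\int_{\R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Cumulative Mass Matrices and Orthonormal\\ Fermionic Ground States in $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J_N(p)$ be the infimum of the one-dimensional energy
\[
\inte\sum_{i=1}^N(u_i')^2\,dx-\frac1p\inte\Big(\sum_{i=1}^Nu_i^2\Big)^pdx
\]
over orthonormal functions $u_1,\cdots,u_N$, where $N\ge2$. Chen, Guo, Luo and Wei showed that $J_N(p)$ is attained for $p\in(2-\delta_N,2)$ and is not attained for $p\in[2,2+\delta_N)$. We give a short proof of this theorem. It completes a square in the energy by means of the matrix $\big(\int_{-\infty}^xu_iu_j\big)_{i,j}$, and treats both sides of $p=2$ with one stability estimate. No classification of solutions, profile decomposition, linearized operator or expansion of the interaction between solitons is needed. Independently, the same matrix gives a one-page proof of the classification, mass formula and nondegeneracy for the cubic system.
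\end{abstract}

\section{Introduction and main results}

For $N\ge1$ and $1<p<3$, consider the nonlinear Schr\"odinger system
\begin{equation}\label{EL}
-U''-|U|^{2p-2}U=\Lambda U\quad\text{in }\ \R,\qquad U=(u_1,\cdots,u_N)^\top\in H^1(\R;\R^N),
\end{equation}
where $\Lambda$ is a real symmetric matrix. With orthonormal components, \eqref{EL} is a mean-field model of $N$ attracting fermions on a line. It is the Euler--Lagrange equation, with multiplier matrix $\Lambda$, of the problem
\begin{equation}\label{J}
J_N(p):=\inf\Big\{E_p(U):\ U\in H^1(\R;\R^N),\ \inte UU^\top dx=I\Big\},
\end{equation}
where
\[
E_p(U):=\inte\Big(|U'|^2-\frac1p|U|^{2p}\Big)dx .
\]

Gontier, Lewin and Nazar \cite[Conjectures 2 and 5]{GLN} conjectured that, for $N\ge2$, the infimum is attained exactly when $p<2$. They proved existence for all $N$ when $p$ is close to $1$, and for infinitely many $N$ when $1<p<2$. Nonexistence at $p=2$ is in \cite{FGL}; see also \cite{LL}. Chen, Guo, Luo and Wei established the transition near $p=2$, first for $N=2$ in \cite{CGLW1} and then for all $N$ in \cite{CGLW2}. The proof in \cite{CGLW2} classifies the solutions of the cubic system, decomposes a minimizer into $N$ distant solitons, adjusts their positions, inverts the linearized operator, and computes the exponentially small interaction energy.

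The range $p>2$ is also tied to the one-dimensional Lieb--Thirring conjecture, which implies $J_N(p)=NJ_1(p)$ there \cite{FGL}. That conjecture was recently proved by Read and Schulz \cite{RS} for the sum of the eigenvalues. The remaining exponents and the equality cases are treated in the preprints \cite{O1,O2}, through a regularized matrix field and a degree argument. This gives a route to nonexistence on all of $2<p<3$, but not to existence for $p<2$. We use none of these results. \emph{Our purpose is to prove the transition at $p=2$ directly and by elementary means.}

\subsection{Main results}

The following statement is the main theorem of \cite{CGLW2}.

\begin{theorem}\label{main}
Let $N\ge2$. There is $\delta_N\in(0,1)$ such that
\begin{enumerate}
\item[(i).] $J_N(p)$ has a minimizer if $2-\delta_N<p<2$;
\item[(ii).] $J_N(p)$ has no minimizer if $2\le p<2+\delta_N$.
\end{enumerate}
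\end{theorem}

Here is the idea of the proof. Let $Q$ be the scalar soliton of mass one, and let $s=\int_{-\infty}^xQ^2$ be its cumulative mass. Then $Q'=f(s)Q$ and $Q^2=y(s)$ for two functions $f,y$ on $[0,1]$. For a minimizer $U$, we replace $s$ by the matrix $M(x)=\int_{-\infty}^xUU^\top$ and measure the failure of the first relation by
\[
\sigma:=\|U'-f(M)U\|_{L^2}.
\]
Completing a square gives $E_p(U)-NE_p(Q)=\sigma^2+\text{remainder}$, and the left side is nonpositive. The key estimate says that the second relation fails by no more than the first one:
\begin{equation}\label{idea}
UU^\top-y(M)=O(\sigma).
\end{equation}
A weighted form of \eqref{idea} controls the remainder. For $p\ge2$ we obtain $\sigma^2\le C(p-2)\sigma^2$, so $\sigma=0$. This is impossible, because $UU^\top$ has rank one and $y(M)$ has rank $N$. For $p<2$ we obtain $\sigma\le C(2-p)^2$. The multipliers then agree up to $o(2-p)$, which is what the binding criterion of \cite{GLN} requires.

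\begin{remark}
The cumulative mass was used as a variable by Benguria and Loss \cite{BL}. The matrix $M$, and the idea of completing a square in its eigenbasis, are due to Read and Schulz \cite{RS}, who treat $\int|U|^6$ with a correction that is quartic in $U$. A correction quadratic in $U$, along a differently constructed matrix path, appears in \cite{O1}. The last step of (i), from nearly equal multipliers to existence by induction, is the same as in \cite{CGLW2}. The new ingredients are the identity of Lemma~\ref{identity} and the estimate of Proposition~\ref{stability}. Besides a textbook formula for the derivative of a matrix function, we quote only the two criteria from \cite{GLN} in Lemma~\ref{gln}. They serve only for (i), and \cite{CGLW2} relies on them too.
\end{remark}

The same matrix also recovers the structural theorems of \cite{GLW,CGLW2} on the cubic system
\begin{equation}\label{cubic}
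u''+2|u|^2u=K^2u\quad\text{in }\ \R,\qquad K=\diag(\eta_1,\cdots,\eta_N),\quad\eta_i>0 .
\end{equation}
Call a maximal set of indices with equal $\eta_i$ a \emph{block}. For $a\in\R^N$, put
\[
A_{jk}(x):=\frac{a_ja_ke^{(\eta_j+\eta_k)x}}{2\sqrt{\eta_j\eta_k}\,(\eta_j+\eta_k)},\qquad
B^{(i)}:=(\eta_iI+K)^{-1}(\eta_iI-K),
\]
and
\begin{equation}\label{det}
u_i^a(x):=a_ie^{\eta_ix}\,\frac{\det(I+B^{(i)}A(x))}{\det(I+A(x))},\qquad i=1,\cdots,N .
\end{equation}
These are the classical bound states of reflectionless potentials \cite{KM}.

\begin{theorem}\label{thmcubic}
\begin{enumerate}
\item[(i).] The solutions of \eqref{cubic} in $H^1(\R;\R^N)$ are exactly the functions $u^a$, $a\in\R^N$.
\item[(ii).] The components of a solution in one block are multiples of a single function. Their total mass is $0$ or $2\eta$, where $\eta$ is the value of $\eta_i$ on the block. For $N\ge2$, no solution is orthonormal.
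\item[(iii).] If $a$ has a nonzero entry in every block, then $\partial_{a_1}u^a,\cdots,\partial_{a_N}u^a$ form a basis of the $H^1$-kernel of the linearization of \eqref{cubic} at $u^a$.
\end{enumerate}
\end{theorem}

Section~\ref{s2} contains a priori bounds, Section~\ref{s3} the energy identity and the stability estimate, and Section~\ref{s4} the proof of Theorem~\ref{main}. Theorem~\ref{thmcubic} is proved in Section~\ref{s5} and is not used elsewhere.

\section{A priori estimates for minimizers as $p\to2$}\label{s2}

This section describes the scalar soliton and gives uniform bounds on minimizers. In Sections~\ref{s2}--\ref{s4} we fix $N\ge1$, write $\eps:=p-2$, and assume $|\eps|\le\delta$. The number $\delta\in(0,1/8]$ depends only on $N$ and will be decreased finitely many times. The positive constants $c,C$ depend only on $N$.

The function
\[
Q(x):=\big(\sqrt p\,\kappa\sech((p-1)\kappa x)\big)^{1/(p-1)}
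\]
solves $-Q''-Q^{2p-1}=-\kappa^2Q$. Fix $\kappa>0$ by $\|Q\|_2=1$. The numbers $\kappa$, $Q(0)^2$ and $E_p(Q)$ are continuous in $p$, and equal $1/4$, $1/8$ and $-1/48$ at $p=2$. We may therefore assume $c\le\kappa\le1/2$, $Q(0)\ge c$ and $E_p(Q)\le-c$.

Using $s=\int_{-\infty}^xQ^2\in(0,1)$ as a variable, define
\[
y(s):=Q(x)^2,\qquad f(s):=Q'(x)/Q(x)=-\kappa\tanh((p-1)\kappa x).
\]
Both functions extend continuously to $[0,1]$, with $y(0)=0$, $f(0)=\kappa$, $y(1-s)=y(s)$ and $f(1-s)=-f(s)$. Since $ds=Q^2dx$, they satisfy
\begin{equation}\label{yf}
y'=2f,\qquad f'=-\frac{p-1}{p}\,y^\eps\quad\text{in }\ (0,1).
\end{equation}
In particular $y$ is concave and $|y'|\le1$, so
\begin{equation}\label{ybound}
c\min\{s,1-s\}\le y(s)\le\min\{s,1-s\}.
\end{equation}
We also have
\begin{equation}\label{ints}
\int_0^1\Big(f^2-\frac{y^{p-1}}p\Big)=E_p(Q),\qquad
\int_0^1\big(f^2-y^{p-1}\big)=-\kappa^2,\qquad
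2\int_0^1f^2=\frac{p-1}{p}\int_0^1y^{p-1}.
\end{equation}
The first identity is a change of variables, the second is the equation of $Q$ tested against $Q$, and the third is $\int fy'=-\int f'y$.

From now until the end of Section~\ref{s4}, $U$ denotes a minimizer of $J_N(p)$ and $\rho:=|U|^2$. By \eqref{EL}, $U\in C^2\cap H^2$, so $U$ and $U'$ vanish at $\pm\infty$.

\begin{lemma}\label{apriori}
We have $E_p(U)\le NE_p(Q)$ and
\begin{equation}\label{bounds}
\|U'\|_2+\|\rho\|_\infty+\inte\rho^{1/4}dx\le C .
\end{equation}
Moreover, $\rho>0$ in $\R$, and $u_1,\cdots,u_N$ are linearly independent on every open interval.
\end{lemma}

\begin{proof}
Placing compactly supported trial systems side by side gives $J_{k+l}(p)\le J_k(p)+J_l(p)$. Hence $E_p(U)\le NJ_1(p)\le NE_p(Q)<0$, and so $\|U'\|_2^2\le N\|\rho\|_\infty^{p-1}$. Together with $\|\rho\|_\infty\le\sqrt N\|U'\|_2$, this bounds the first two terms of \eqref{bounds}.

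After a constant rotation of $U$, we may assume $\Lambda=\diag(\mu_1,\cdots,\mu_N)$. As in \cite{GLN}, let $\widehat U$ be $U$ without its $i$-th component. By convexity, $\rho^p-(\rho-u_i^2)^p\le p\rho^{p-1}u_i^2$. Therefore, with $J_0(p):=0$,
\[
\mu_i=\inte\big((u_i')^2-\rho^{p-1}u_i^2\big)dx\le E_p(U)-E_p(\widehat U)\le J_N(p)-J_{N-1}(p)\le J_1(p)\le-c .
\]

The system \eqref{EL} has the first integral $|U'|^2+\rho^p/p+U\cdot\Lambda U=0$. Thus $U'$ vanishes wherever $U$ does, and ODE uniqueness gives $\rho>0$. Using $\rho''=2|U'|^2-2\rho^p-2U\cdot\Lambda U$ and $(\rho')^2\le4\rho|U'|^2$, we find
\[
4\rho^{3/4}(\rho^{1/4})''=\rho''-\frac{3(\rho')^2}{4\rho}\ge-U\cdot\Lambda U-\Big(2-\frac1p\Big)\rho^p\ge c\rho-2\rho^p .
\]
The first integral also shows that $\rho'/\rho$ is bounded, so $(\rho^{1/4})'\to0$ at $\pm\infty$. Divide by $\rho^{3/4}$ and integrate. Since $p-3/4\ge1$, we get $c\inte\rho^{1/4}\le2\inte\rho^{p-3/4}\le C$.

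Finally, the vectors $\xi$ with $\xi\cdot U=0$ on a given open interval form a subspace, which is $\Lambda$-invariant by \eqref{EL}. If it were nontrivial, it would contain an eigenvector $\xi$ of $\Lambda$. Then $\xi\cdot U$ would solve a scalar linear ODE and hence vanish on $\R$. This contradicts $\|\xi\cdot U\|_2=|\xi|$.
\end{proof}

\section{Energy identity and stability estimate}\label{s3}

In this section we compare $U$ with $Q$ through
\[
M(x):=\int_{-\infty}^xUU^\top dt,\qquad W:=U'-f(M)U,\qquad\sigma:=\|W\|_2 .
\]
The matrix $M$ increases from $0$ to $I$, and $0<M(x)<I$ for every $x$ by Lemma~\ref{apriori}. At each $x$, choose orthonormal eigenvectors $e_i$ of $M(x)$, with eigenvalues $m_i\in(0,1)$. No regularity in $x$ is required of this choice. Write
\[
v_i:=e_i\cdot U,\qquad\rho_i:=v_i^2,\qquad y_i:=y(m_i),\qquad f_i:=f(m_i),
\]
so that $\sum_i\rho_i=\rho$. For $g\in C((0,1))$, put
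\[
\av g_{ij}:=\int_0^1g\big(tm_i+(1-t)m_j\big)dt .
\]
Let $G$ be a primitive of $g$. Then $\av g_{ij}$ is the divided difference of $G$ at $m_i,m_j$. Since $M'=UU^\top$, the Daleckii--Krein formula \cite[Theorem V.3.3]{B} reads
\begin{equation}\label{DK}
\frac{d}{dx}G(M)=\sum_{i,j}\av g_{ij}\,v_iv_j\,e_ie_j^\top .
\end{equation}
If also $g\in L^1(0,1)$, integrating \eqref{DK} and taking the trace gives
\begin{equation}\label{sumrule}
\inte\sum_{i,j}\av g_{ij}\,v_iv_j\,e_ie_j^\top dx=\Big(\int_0^1g\Big)I,\qquad
\inte\sum_ig(m_i)\rho_i\,dx=N\int_0^1g .
\end{equation}

\subsection{Completing the square}

\begin{lemma}\label{identity}
We have $E_p(U)-NE_p(Q)=\sigma^2-\frac1p\inte D\,dx$, where
\begin{equation}\label{D}
D:=\sum_i\rho_i\beta_i+\sum_i\rho_i\big(\rho^{p-1}-\rho_i^{p-1}\big)-(p-1)\sum_{i\ne j}\av{y^\eps}_{ij}\,\rho_i\rho_j
\end{equation}
and $\beta_i:=\rho_i^{1+\eps}-y_i^{1+\eps}-(1+\eps)y_i^\eps(\rho_i-y_i)$. In particular,
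\begin{equation}\label{basic}
p\,\sigma^2\le\inte D\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{DK} and \eqref{yf},
\[
|U'|^2=|W|^2+\big(U\cdot f(M)U\big)'+\frac{p-1}{p}\sum_{i,j}\av{y^\eps}_{ij}\,\rho_i\rho_j-\sum_if_i^2\rho_i .
\]
Integrate over $\R$. There are no boundary terms because $f$ is bounded, and the double sum, being nonnegative, is integrable. By \eqref{sumrule} and \eqref{ints},
\[
\inte\sum_if_i^2\rho_i\,dx+NE_p(Q)=N\int_0^1\Big(2f^2-\frac{y^{p-1}}p\Big)=\frac\eps p\inte\sum_iy_i^{p-1}\rho_i\,dx .
\]
The identity follows with $D=\rho^p+\eps\sum_iy_i^{p-1}\rho_i-(p-1)\sum_{i,j}\av{y^\eps}_{ij}\rho_i\rho_j$. Separating the terms $i=j$ gives \eqref{D}. Finally, \eqref{basic} holds because $E_p(U)\le NE_p(Q)$.
\end{proof}

\subsection{The stability estimate}

We now prove \eqref{idea}, with the weight
\[
\ell_{ij}:=\min\{m_i+m_j,\ 2-m_i-m_j\}\in(0,1].
\]

\begin{proposition}\label{stability}
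If $\delta$ is small enough, then for all $x\in\R$ and all $i,j$,
\begin{equation}\label{stab}
|v_iv_j-\delta_{ij}y_i|\le C\sigma\,\ell_{ij}^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
The left side of \eqref{stab} is $|e_i\cdot Re_j|$, where $R:=UU^\top-y(M)$. This matrix vanishes at $\pm\infty$. From $U'=W+f(M)U$, \eqref{DK} and $y'=2f$, we obtain
\begin{equation}\label{Rprime}
R'=WU^\top+UW^\top+T,\qquad T:=\sum_{k\ne l}\tau(m_k,m_l)\,v_kv_l\,e_ke_l^\top,
\end{equation}
where
\[
\tau(a,b):=f(a)+f(b)-2\int_0^1f\big(ta+(1-t)b\big)dt .
\]

\medskip\noindent\textbf{Step 1.} There is a number $\omega=\omega(p)$, tending to $0$ as $p\to2$, such that
\begin{equation}\label{tau}
|\tau(a,b)|\le\omega\,\big(y(a)+y(b)\big)^{3/4},\qquad a,b\in[0,1].
\end{equation}
Indeed, $\tau$ is unchanged if $f$ is replaced by $g(s):=f(s)+s/2$. By \eqref{yf}, \eqref{ybound} and dominated convergence, $\|g'\|_{L^4(0,1)}\to0$ as $p\to2$. Both $g$ and $\tau$ are H\"older continuous of exponent $3/4$, with constant at most $C\|g'\|_{L^4}$. Since $f(1-s)=-f(s)$, the function $\tau$ vanishes at all four corners of $[0,1]^2$. By \eqref{ybound}, the nearest corner is within $C(y(a)+y(b))$ of $(a,b)$. This proves \eqref{tau}.

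\medskip\noindent\textbf{Step 2.} Suppose that $H\in L^1(\R)$ satisfies
\begin{equation}\label{H}
\sum_{k\ne l}(y_k+y_l)^{1/2}|v_kv_l|\le H\quad\text{in }\ \R .
\end{equation}
We claim that
\begin{equation}\label{claim}
|e_i\cdot Re_j|\le\big(3\sigma+\omega\|H\|_1\big)\,\ell_{ij}^{1/4}\quad\text{in }\ \R .
\end{equation}
Fix $x_0$, and set $\xi:=e_i(x_0)$, $\zeta:=e_j(x_0)$ and $\theta:=m_i(x_0)+m_j(x_0)\le2$. Then
\[
\int_{-\infty}^{x_0}\big((\xi\cdot U)^2+(\zeta\cdot U)^2\big)dx=\theta,
\]
so the Cauchy--Schwarz inequality gives
\[
\int_{-\infty}^{x_0}\big|\xi\cdot(WU^\top+UW^\top)\zeta\big|\,dx\le2\sigma\theta^{1/2}\le3\sigma\theta^{1/4}.
\]
At a point $x\le x_0$, put $c_{kl}:=|\xi\cdot e_k|\,|\zeta\cdot e_l|\le1$. By \eqref{ybound} and $M(x)\le M(x_0)$,
\[
(y_k+y_l)\,c_{kl}^4\le m_k(\xi\cdot e_k)^2+m_l(\zeta\cdot e_l)^2\le\xi\cdot M(x)\xi+\zeta\cdot M(x)\zeta\le\theta .
\]
With \eqref{tau}, this yields $|\xi\cdot T\zeta|\le\omega\theta^{1/4}H$ on $(-\infty,x_0]$. Integrating \eqref{Rprime} over this half-line, we get
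\[
|\xi\cdot R(x_0)\zeta|\le(3\sigma+\omega\|H\|_1)\,\theta^{1/4}.
\]
The same argument on $[x_0,\infty)$, with $I-M$ in place of $M$, gives this bound with $2-\theta$ in place of $\theta$. This proves \eqref{claim}.

\medskip\noindent\textbf{Step 3.} Let $\eta:=\sup_{x,i,j}\ell_{ij}^{-1/4}|e_i\cdot Re_j|$. It is finite, since \eqref{H} holds with $H=C\rho$. By the definition of $\eta$, we have $y_k\le\rho+\eta$, and $|v_kv_l|\le\min\{\eta,\rho\}\le\sqrt{\eta\rho}$ for $k\ne l$. Hence, for $k\ne l$,
\[
(y_k+y_l)^{1/2}|v_kv_l|\le\sqrt2\,\big(\sqrt\rho+\sqrt\eta\big)\min\{\eta,\rho\}\le2\sqrt2\,\eta\sqrt\rho .
\]
So \eqref{H} also holds with $H=C\eta\sqrt\rho$. Now \eqref{claim} and \eqref{bounds} give $\eta\le3\sigma+C\omega\eta$. If $\delta$ is so small that $C\omega\le1/2$, then $\eta\le6\sigma$.
\end{proof}

\section{Existence and nonexistence of minimizers as $p\to2$}\label{s4}

Both parts of Theorem~\ref{main} follow by inserting \eqref{stab} into \eqref{basic}. We begin with nonexistence.

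\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{main} (ii)]
Let $N\ge2$ and $0\le\eps\le\delta$, and suppose that a minimizer $U$ exists. Convexity gives $\rho^{p-1}-\rho_i^{p-1}\le(p-1)\rho^\eps\sum_{j\ne i}\rho_j$. Therefore
\begin{equation}\label{Dplus}
D\le\sum_i\rho_i\beta_i+(p-1)\sum_{i\ne j}\rho_i\rho_j\big(\rho^\eps-\av{y^\eps}_{ij}\big).
\end{equation}

For the first sum, concavity gives $\rho_i^\eps\le y_i^\eps+\eps y_i^{\eps-1}(\rho_i-y_i)$. Multiply this by $\rho_i$, and then use \eqref{stab}, $y_i\le1$ and $\ell_{ii}\le Cy_i$. We obtain
\[
\beta_i\le\eps\,y_i^{\eps-1}(\rho_i-y_i)^2\le C\eps\sigma^2y_i^{-1/2}.
\]

For the second sum, note that for every $Y>0$,
\[
\rho^\eps-Y^\eps\le\eps\rho^\eps\log(\rho/Y)\le C\eps(\rho/Y)^{1/2}.
\]
The point $tm_i+(1-t)m_j$ is at distance at least $\min\{t,1-t\}\,\ell_{ij}$ from both $0$ and $1$. Thus \eqref{ybound} gives $\av{y^{-1/2}}_{ij}\le C\ell_{ij}^{-1/2}$, and so
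\[
\rho^\eps-\av{y^\eps}_{ij}\le C\eps\sqrt\rho\,\ell_{ij}^{-1/2}.
\]
By \eqref{stab}, $\rho_i\rho_j\le C\sigma^2\ell_{ij}^{1/2}$ for $i\ne j$. The second sum is therefore at most $C\eps\sigma^2\sqrt\rho$.

Combining these bounds with \eqref{basic}, \eqref{sumrule}, \eqref{ybound} and \eqref{bounds}, we arrive at
\[
\sigma^2\le C\eps\sigma^2\Big(N\int_0^1y^{-1/2}ds+\inte\sqrt\rho\,dx\Big)\le C\eps\sigma^2 .
\]
If $\delta$ is small, then $\sigma=0$, and \eqref{stab} says that $UU^\top=y(M)$. But $y(M)$ is positive definite, whereas $UU^\top$ has rank one and $N\ge2$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main} (i)}

For $p<2$, the same two estimates show that $\Lambda$ is almost a multiple of the identity.

\begin{lemma}\label{cluster}
If $-\delta\le\eps<0$, then the multiplier matrix of any minimizer $U$ of $J_N(p)$ satisfies
\[
\|\Lambda+\kappa^2I\|\le C|\eps|^{3/2}.
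\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that $\sigma\le C\eps^2$. By \eqref{stab},
\begin{equation}\label{off}
|v_iv_j|\le\min\{C\sigma,\rho\}\le C\sigma^{3/4}\rho^{1/4},\qquad i\ne j .
\end{equation}
Since $\eps<0$, we have $\beta_i\le0$ by concavity, as well as $\rho_i^{p-1}\ge\rho^\eps\rho_i$ and $y^\eps\ge1$. Bernoulli's inequality gives $\rho^\eps-1\le4|\eps|(\rho^{-1/4}-1)$. Hence \eqref{D} yields
\[
D\le\big(\rho^\eps-1+|\eps|\big)\sum_{i\ne j}\rho_i\rho_j\le4|\eps|\,\rho^{-1/4}\sum_{i\ne j}\rho_i\rho_j\le C|\eps|\,\sigma^{3/2}\rho^{1/4}.
\]
By \eqref{basic} and \eqref{bounds}, $\sigma^2\le C|\eps|\sigma^{3/2}$, which is the claim.

\medskip\noindent\textbf{Step 2.} From \eqref{EL}, $\Lambda=\inte\big(U'U'^\top-\rho^{p-1}UU^\top\big)dx$. Replacing $U'$ by $f(M)U$ changes this matrix by $O(\sigma)$. Now subtract the first formula of \eqref{sumrule} for $g:=f^2-y^{p-1}$, whose integral is $-\kappa^2$ by \eqref{ints}. The result is
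\[
\Lambda+\kappa^2I=O(\sigma)+\inte\sum_{i,j}\big(f_if_j-\rho^{p-1}-\av g_{ij}\big)v_iv_j\,e_ie_j^\top dx .
\]
The coefficients in parentheses are bounded, so by \eqref{off} each term with $i\ne j$ is at most $C\sigma^{3/4}\rho^{1/4}$ in norm. For $i=j$, the coefficient is $y_i^{p-1}-\rho^{p-1}$. By \eqref{stab},
\[
\rho_i|y_i-\rho|\le\rho_i|y_i-\rho_i|+\sum_{j\ne i}\rho_i\rho_j\le C\sigma\rho .
\]
Since $0<p-1<1$, it follows that
\[
\rho_i\big|y_i^{p-1}-\rho^{p-1}\big|\le\rho^{2-p}\big(\rho_i|y_i-\rho|\big)^{p-1}\le C\sigma^{p-1}\rho .
\]
We integrate, and use \eqref{bounds}, $p-1\ge3/4$ and Step~1. This gives $\|\Lambda+\kappa^2I\|\le C\sigma^{3/4}\le C|\eps|^{3/2}$.
\end{proof}

It remains to apply two published criteria.

\begin{lemma}[{\cite[Theorem 14, Propositions 16 and 20]{GLN}}]\label{gln}
Let $1<p<2$.
\begin{enumerate}
\item[(a).] If $J_n(p)<J_k(p)+J_{n-k}(p)$ for all $1\le k<n$, then $J_n(p)$ has a minimizer. In particular, $J_1(p)$ has one.
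\item[(b).] Suppose that $J_k(p)$ and $J_l(p)$ have minimizers, and let $\mu,\tilde\mu<0$ be the largest eigenvalues of their multiplier matrices. If
\[
p-1<\sqrt{\frac{\min\{|\mu|,|\tilde\mu|\}}{\max\{|\mu|,|\tilde\mu|\}}},
\]
then $J_{k+l}(p)<J_k(p)+J_l(p)$.
\end{enumerate}
\end{lemma}

The functions in \cite{GLN} are complex-valued, which changes neither the infimum nor its attainment. To see this, take a complex orthonormal system of size $n$, and diagonalize the real part of the projection onto its span as $\sum_j\nu_j|\varphi_j\rangle\langle\varphi_j|$. The $\varphi_j$ are finitely many real orthonormal functions in $H^1$, with $0\le\nu_j\le1$ and $\sum_j\nu_j=n$. The energy of the system equals
\[
\sum_j\nu_j\|\varphi_j'\|_2^2-\frac1p\inte\Big(\sum_j\nu_j\varphi_j^2\Big)^pdx .
\]
This is concave in $(\nu_j)$, so some $n$ of the $\varphi_j$ form a real system whose energy is no larger.

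\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{main} (i)]
Choose $\delta$ and $C$ so that Lemma~\ref{cluster} holds for each of the particle numbers $1,\cdots,N$, and let $-\delta\le\eps<0$. We show by induction that $J_n(p)$ is attained for $1\le n\le N$. This is true for $n=1$.

Suppose it is true for all indices below $n$, and let $1\le k<n$. Let $\mu,\tilde\mu$ be the largest multipliers of minimizers of $J_k(p)$ and $J_{n-k}(p)$. Both lie within $C|\eps|^{3/2}$ of $-\kappa^2$, and $\kappa\ge c$. If $\delta$ is small, in terms of $N$ only, then
\[
\sqrt{\frac{\min\{|\mu|,|\tilde\mu|\}}{\max\{|\mu|,|\tilde\mu|\}}}\ge1-C|\eps|^{3/2}>1-|\eps|=p-1 .
\]
Lemma~\ref{gln} (b) gives $J_n(p)<J_k(p)+J_{n-k}(p)$ for every such $k$. By Lemma~\ref{gln} (a), $J_n(p)$ is attained. Taking $\delta_N:=\delta$ finishes the proof of Theorem~\ref{main}.
\end{proof}

\section{Solutions of the cubic system}\label{s5}

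For the cubic system, the analogues of $W$ and $R$ vanish identically, and this gives Theorem~\ref{thmcubic}. The notation of this section is independent of Sections~\ref{s2}--\ref{s4}.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thmcubic}]
\textbf{Step 1. Reduction to first order.} An $H^1$ solution $u$ of \eqref{cubic} is real-analytic, and $u,u'\to0$ at $\pm\infty$. Put
\[
B:=K-\int_{-\infty}^xuu^\top dt,\qquad w:=u'-Bu,\qquad R:=uu^\top-K^2+B^2 .
\]
Differentiation gives $w'=-Bw-Ru$ and $R'=wu^\top+uw^\top$, so
\[
\big(|w|^2+\tfrac12\tr R^2\big)'=-2\,w\cdot Bw .
\]
Near $-\infty$ we have $B>0$. There the nonnegative function $|w|^2+\frac12\tr R^2$ is nonincreasing, and its limit at $-\infty$ is $0$. It therefore vanishes near $-\infty$, and everywhere by analyticity. Thus
\begin{equation}\label{first}
u'=Bu,\qquad B'=-uu^\top,\qquad uu^\top=K^2-B^2 .
\end{equation}

\medskip\noindent\textbf{Step 2. Proof of (i).} Near $-\infty$, set $X:=(K+B)^{-1}$ and $v:=Xu$. Then \eqref{first} becomes $X'=vv^\top=KX+XK-I$ and $v'=Kv$. With $X_0:=(2K)^{-1}$, there is consequently an $a\in\R^N$ such that
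\begin{equation}\label{Xv}
v=e^{Kx}X_0a,\qquad X=X_0+\int_{-\infty}^xvv^\top dt,\qquad u=X^{-1}v .
\end{equation}
These formulas define an analytic function on $\R$, so they give $u$ on the whole line.

Conversely, take any $a$ and define $v,X,u$ by \eqref{Xv}. Then $X\ge X_0$ and $vv^\top=KX+XK-I$. Hence $B:=X^{-1}-K$ is bounded and satisfies \eqref{first}. It follows that $u\in H^1$ and $u''=B^2u-|u|^2u=K^2u-2|u|^2u$.

To identify $u$ with \eqref{det}, put $z:=(2K)^{1/2}v$ and $q:=(I+A)^{-1}z$. Then $A=\int_{-\infty}^xzz^\top$ and $u=(2K)^{1/2}q$. From $KA+AK=zz^\top$ we get
\[
(\eta_iI+K)(I+B^{(i)}A)=(I+A)(\eta_iI+K)-zz^\top .
\]
The determinant formula for a rank-one perturbation now gives
\[
z_i\,\frac{\det(I+B^{(i)}A)}{\det(I+A)}=z_i-\sum_j\frac{z_iz_jq_j}{\eta_i+\eta_j}=z_i-(Aq)_i=q_i .
\]
Multiplying by $\sqrt{2\eta_i}$, we obtain $u_i=u_i^a$.

\medskip\noindent\textbf{Step 3. Proof of (ii).} The nonzero components $u_i$ are eigenfunctions of $-\partial_x^2-2|u|^2$ with eigenvalues $-\eta_i^2$. Those in different blocks are orthogonal. Those in one block have zero Wronskian and are proportional. So $G:=\inte uu^\top$ is block diagonal, with blocks of rank at most one. Letting $x\to+\infty$ in \eqref{first} gives $(K-G)^2=K^2$, that is, $G^2=2\eta G$ on each block. Each block of $G$ therefore has trace $0$ or $2\eta$. If $G=I$, then all $\eta_i$ equal $1/2$. There is then a single block, and $N=1$.

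\medskip\noindent\textbf{Step 4. Proof of (iii).} Let a dot denote the derivative with respect to $a$ in a direction $\dot a$. By assumption, $\dot a=Za$ for some block diagonal matrix $Z$, which commutes with $K$. By \eqref{Xv}, $\dot v=Zv$ and $\dot X=Z(X-X_0)+(X-X_0)Z^\top$. Hence
\[
\dot u=X^{-1}(ZX_0+X_0Z^\top)u-Z^\top u\in L^2 .
\]
Since $\dot u$ solves the linearized equation, whose coefficients are bounded, it lies in the $H^1$-kernel. If $\dot u\equiv0$, then $X^{-1}=2K-\int_{-\infty}^xuu^\top$ gives $\dot X=0$, so $\dot v=0$ and $\dot a=0$. The $N$ functions $\partial_{a_k}u^a$ are thus independent.

For any two elements $\phi,\psi$ of the kernel, $\phi'\cdot\psi-\phi\cdot\psi'$ is constant and integrable, hence zero. The Cauchy data of the kernel therefore form an isotropic subspace of the symplectic space $\R^{2N}$, and its dimension is at most $N$.
\end{proof}

\end{document}
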